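\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\dseq}{\mathrm d}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\convdist}{\stackrel{\mathrm d}{\longrightarrow}}

\begin{document}

\title{Random tree-weighted graphs beyond finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(G_n,T_n)$ be a uniformly random pair consisting of a simple graph with prescribed degrees and a spanning tree of that graph. Addario-Berry and Barrett proved that $T_n$ rescales to the Brownian continuum random tree under a finite variance assumption. We find the scaling limit of $T_n$ whenever the $\Delta$ largest degrees, $\Delta$ being the maximum degree, make up a vanishing proportion of the degree sum. This allows infinite variance and unbounded average degree. The limit is an inhomogeneous continuum random tree, and we give a necessary and sufficient condition for Gromov--Hausdorff--Prokhorov convergence. We also treat linear minimum degree, and so obtain the Brownian limit for $d$-regular graphs for all $3\le d\le n-1$. Examples show that the hypothesis on the largest degrees cannot be omitted. The main tool is a switching argument carried out on the Foata--Fuchs code of the tree.
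\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

A connected simple graph $g$ on $[n]=\{1,\ldots,n\}$ is made \emph{tree-rooted} by singling out a spanning tree $t$ and an oriented edge $\gamma$ outside $t$. The tail of $\gamma$ is the root of $t$. Call $\dseq=(d_1,\ldots,d_n)$, with $d_1\ge\cdots\ge d_n\ge1$, \emph{admissible} if it is the degree sequence of a tree-rooted graph. The number of edges is then $m=\frac12\sum_i d_i\ge n$.

Throughout, $\dseq=\dseq^n$ is admissible for each $n$ in some infinite set, and $(G_n,T_n,\Gamma_n)$ is a uniformly random tree-rooted simple graph with degree sequence $\dseq$. Thus $G_n$ is weighted by its number of spanning trees, and $T_n$ is a uniform spanning tree of $G_n$. For $a>0$, we write $aT_n$ for the set $[n]$ equipped with $a$ times the tree distance and with the uniform probability measure. We abbreviate Gromov--Prokhorov to GP and Gromov--Hausdorff--Prokhorov to GHP.

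Addario-Berry and Barrett \cite{AB} showed that a constant multiple of $n^{-1/2}T_n$ converges to the Brownian continuum random tree $\cT$ if the degree distribution converges, together with its second moment, to a finite variance law other than the point mass at $2$. Our results are stated in terms of the following quantities, whose dependence on $n$ we suppress:
\[
\Delta=d_1,\qquad J=\sum_{i\le\Delta}d_i,\qquad S=\sum_i(d_i-1),\qquad \sigma^2=\sum_i(d_i-1)(d_i-2),\qquad \ell=\frac S\sigma,
\]
\[
\kappa(x)=\frac1\sigma\sum_{i:\,d_i\ge2}(d_i-2)\min\Big(1,\frac{x(d_i-1)}{\sigma}\Big),\qquad I_n(y)=\int_y^{\sigma}\frac{dx}{x\,\kappa(x)}.
\]

The limits are the \emph{inhomogeneous continuum random trees} of \cite{AP,CP}. Let $\theta_1\ge\theta_2\ge\cdots\ge0$ and $\theta_0\ge0$ satisfy $\sum_{i\ge0}\theta_i^2=1$. Take independent exponential variables $X_i$ of rates $\theta_i$, $i \ge 1$, and put $\mu=\theta_0^2\,dz+\sum_{i\ge1}\theta_i\delta_{X_i}$. Let $(Y_k,Z_k)_{k\ge1}$, with $Y_1<Y_2<\cdots$, be a Poisson process of intensity $dy\,\mu(dz)$ on $\{0\le z\le y\}$. Start from the segment $[0,Y_1]$, glue each segment $(Y_k,Y_{k+1}]$ to the point $Z_k$, and take the completion. The result is $\cT^\theta$. If
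\begin{equation}\label{eq:mass}
\theta_0>0\quad\text{or}\quad\sum_{i\ge1}\theta_i=\infty,
\end{equation}
then $\cT^\theta$ carries a natural probability measure. When $\theta_0=1$ it is the Brownian tree $\cT$. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $J=o(m)$, that $\sigma\to\infty$, and that $d_i/\sigma\to\theta_i$ for each $i\ge1$. Put $\theta_0=(1-\sum_{i\ge1}\theta_i^2)^{1/2}$.
\begin{enumerate}
\item If $U_1,U_2,\ldots$ are independent uniform vertices, then
\[
\big(\ell^{-1}\dist_{T_n}(U_i,U_j)\big)_{i,j\ge1}\convdist\big(\dist_{\cT^\theta}(Y_i,Y_j)\big)_{i,j\ge1}.
\]
\item If \eqref{eq:mass} holds, then $\ell^{-1}T_n\convdist\cT^\theta$ in the GP topology. The limit is compact and the convergence holds in the GHP topology if and only if
\begin{equation}\label{eq:T}
\lim_{y\to\infty}\limsup_{n\to\infty}I_n(y)=0.
\end{equation}
\end{enumerate}
\end{thm}

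The ratios $d_i/\sigma$ always converge along a subsequence, and if $\sigma$ is bounded then $T_n$ has boundedly many leaves. So the only real restriction is $J=o(m)$. Under it we can say exactly when the limit is Brownian.

\begin{cor}\label{cor:crt}
Suppose that $J=o(m)$. There are constants $a_n$ such that $a_nT_n\convdist\cT$ in the GHP topology if and only if $\Delta=o(\sigma)$ and \eqref{eq:T} holds. In that case one may take $a_n=1/\ell$.
\end{cor}

The conditions are easy to check.

\begin{prop}\label{prop:examples}
\begin{enumerate}
\item If the degree distribution converges, together with its first moment, to a law with finite mean, then $J=o(m)$.
\item Suppose $\sigma\to\infty$. Then \eqref{eq:T} holds if $\Delta\log\Delta=o(\sigma)$, and also if $\sigma^2=O(\sum_i(d_i-2)_+)$.
\item Let $1<\alpha<2$. Suppose that $d_i=\Theta((n/i)^{1/\alpha})$ uniformly in $i\in[n]$, and that $n^{-1/\alpha}d_i\to a_i$ for each $i$. Then $\ell=\Theta(n^{1-1/\alpha})$, and $\ell^{-1}T_n\convdist\cT^\theta$ in the GHP topology, with $\theta_0=0$ and $\theta_i=a_i/(\sum_ja_j^2)^{1/2}$.
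\end{enumerate}
\end{prop}

The hypotheses of \cite{AB} give $\Delta=o(n^{1/2})$, and make both $\sigma^2$ and $\sum_i(d_i-2)_+$ of order $n$. So the theorem of \cite{AB} is a special case of Corollary~\ref{cor:crt}.

Dense sequences do not satisfy $J=o(m)$. For them we deduce the same conclusion from a theorem of Archer and Shalev \cite{AS}.

\begin{thm}\label{thm:dense}
If $\liminf d_n/n>0$, then $\ell^{-1}T_n\convdist\cT$ in the GHP topology. Consequently, for $d$-regular sequences with any $3\le d=d(n)\le n-1$,
\[
\Big(\frac{d-2}{(d-1)n}\Big)^{1/2}T_n\convdist\cT\qquad\text{in the GHP topology.}
\]
\end{thm}

One might hope that Theorem~\ref{thm:main} holds with no condition on $J$. This is false, even when the average degree is bounded.

\begin{prop}\label{prop:counter}
There are admissible sequences with $\Delta\log\Delta=o(\sigma)$ of each of the following kinds.
\begin{enumerate}
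\item $m=O(n)$, the degree distribution converges, and $\ell^{-1}\dist_{T_n}(U_1,U_2)\to\infty$ in probability.
\item No rescaling of $T_n$ converges to $\cT$, even in the GP topology.
\end{enumerate}
\end{prop}

We do not identify the limit for general sequences with $J=\Theta(m)$ and $d_n=o(n)$.

\subsection{Related work}
The model comes from \cite{AB}, and we know of no later extension of its limit theorem. The proof there builds a multigraph, applies a theorem of Broutin and Marckert \cite{BM} to its spanning tree, and shows that the probability of simplicity given the tree tends to a positive constant. Positivity is a finite variance phenomenon; for the configuration model see \cite{Ja}.

Blanc-Renaudie \cite{BR1} proved that uniform trees with given degrees converge to $\cT^\theta$. This gives the limit for the multigraph model, and it is how we identify the limit here. Condition \eqref{eq:T} is equivalent to his tightness assumption, which he proved sufficient for those trees and suggested is close to optimal. Our proof of sufficiency follows his chaining argument. Our proof of necessity is a discrete counterpart of his compactness criterion for $\cT^\theta$ \cite{BR2}, which in turn draws on \cite{ADGO}. The code we use is due to Foata and Fuchs \cite{FF}; see \cite{ABDMM} for its probabilistic uses.

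The condition $J=o(m)$ is taken from Gao and Ohapkin \cite{GO}, who used it to estimate edge probabilities in uniform graphs with given degrees by switchings in the style of McKay \cite{McK}. The expected number of spanning trees of such graphs was found in \cite{GIKM} when $m\ge n+\Delta^4/2$. Brownian limits for uniform spanning trees of fixed graphs are proved in \cite{PR,ANS} for high-dimensional transitive graphs and in \cite{AS} for dense graphs.

\subsection{Overview of the proof}
In Section~\ref{sec:code} we encode the tree by an ordering of $S$ half-edges, which we call a word. For multigraphs the word is uniform. For simple graphs it is weighted by the number of ways to add the remaining edges without creating loops or multiple edges. We never estimate these weights, only ratios between them.

Moving an entry of the word changes boundedly many edges, and always produces a tree. Switching on words therefore avoids the usual difficulty of preserving acyclicity. In Section~\ref{sec:simple} we use such moves to show that, given an initial segment of the word, the next entry is nearly uniform.

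Errors of relative size $o(1)$ at each step may add up to a singular change of measure. They do not affect the few entries that create branch points, however, and in Section~\ref{sec:fdd} this yields part (1) of Theorem~\ref{thm:main}. Part (2) is deduced in Section~\ref{sec:proof}, and the other results above are proved in Section~\ref{sec:rest}. Two technical arguments are postponed to the appendices.

In Sections~\ref{sec:code}--\ref{sec:proof} and the appendices, the hypotheses of Theorem~\ref{thm:main} are in force and $n$ is large. The letters $c,C$ denote positive constants, independent of $n$, which may change from line to line.

\section{Line-breaking with a fixed degree sequence}\label{sec:code}

\subsection{The sampling process}
Give each vertex $v$ one half-edge called its \emph{stem} and $b_v=d_v-1$ half-edges called its \emph{slots}. There are $S$ slots, and $m\le S\le2m$. Write $v(s)$ for the vertex of slot $s$, let $V_+=\{v:d_v\ge2\}$, and let $n_1=n-|V_+|$.

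A \emph{word} is an ordering $A=(A_1,\ldots,A_S)$ of the slots. An entry is \emph{new} if no earlier entry belongs to the same vertex, and is a \emph{repeat} otherwise. Put
\[
\Lambda=S-|V_+|+1=1+\sum_{v\in V_+}(b_v-1).
\]

\begin{framed}
\noindent\textbf{From a word to a tree-rooted multigraph.}

\noindent\emph{Step 1.} Let the root be $v(A_1)$. For each $i\ge1$ such that $A_{i+1}$ is new, match the stem of $v(A_{i+1})$ with the slot $A_i$. This builds a tree $t(A)$ on $V_+$. The $\Lambda$ unmatched slots are called \emph{pendant}. List them as $p_1,\ldots,p_\Lambda$ in order of appearance.

\noindent\emph{Step 2.} A \emph{completion} is a bijection $\phi$ from $[\Lambda]$, whose elements we call \emph{ports}, to the pendant slots. Match $\phi(1)$ with the stem of the root; this is the root edge. Match $\phi(2),\ldots,\phi(n_1+1)$ with the stems of the vertices of degree one; these edges extend $t(A)$ to a spanning tree. Match the slots in the other $2(m-n)$ ports in consecutive pairs.
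\end{framed}

A completion is \emph{valid} if the resulting multigraph is simple. Let $w(A)$ be the number of valid completions of $A$. Cutting $A$ just before each repeat divides it into $\Lambda$ \emph{lines}, the $k$th of which ends with $p_k$. The vertices of the first $k$ lines form the subtree $R_k$ spanned by the root and $v(p_1),\ldots,v(p_k)$.

A \emph{configuration} consists of a root and a perfect matching of the half-edges such that every stem is matched with a slot, the edges at the non-root stems form a spanning tree, and the graph is simple. Its pendant slots are those not matched with the stem of a non-root vertex of $V_+$.

\begin{prop}\label{prop:code}
Let $(A,\phi)$ be uniform among pairs with $\phi$ valid for $A$. Then the resulting configuration is uniform, and the resulting tree-rooted graph has the law of $(G_n,T_n,\Gamma_n)$. Given the configuration, $(p_1,\ldots,p_\Lambda)$ is a uniform ordering of the pendant slots.
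\end{prop}

\begin{proof}
Fix a configuration and an ordering $p_1,\ldots,p_\Lambda$ of its pendant slots. For $k=1,\ldots,\Lambda$ in turn, write down the slots on the path from the root to $p_k$ that have not yet been written, including $p_k$. For $k\ge2$ the first of these is a repeat and the others are new. This gives the unique word with the prescribed tree and ordering. Exactly $2^{m-n}(m-n)!$ completions of this word give the configuration. Finally, each tree-rooted simple graph arises from exactly $\prod_vb_v!$ configurations.
\end{proof}

From now on $T_n$ is built from this pair $(A,\phi)$. In particular, the law of $A$ is proportional to $w$.

\subsection{Uniform words}
We first record some consequences of our hypotheses. We have $b_v-1\le\sigma$ and $\Lambda-1\le\sigma^2\le\Lambda^2$, so $\Lambda\to\infty$. The $\Delta$ largest degrees have average at least $2m/n$, so $\Delta/n\le J/(2m)\to0$. Also
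\begin{equation}\label{eq:ell}
\ell\to\infty,\qquad \ell=o(S),\qquad \ell=o(n).
\end{equation}
The first holds because $\sigma^2\le\Delta S$, and the second because $\sigma\to\infty$. For the third, either $S\le2n$, or else $\sigma^2\ge S^2/n-S\ge S^2/(2n)$ and $\ell\le\sqrt{2n}$. In any multigraph with degree sequence $\dseq$, the closed neighbourhood $N[x]$ of a vertex satisfies
\begin{equation}\label{eq:nbhd}
\sum_{v\in N[x]}d_v\le J+\Delta\le2J.
\end{equation}

Let $Y_k^n$ be the position of the $k$th repeat of $A$, and let $Z^n_k$ be the position of the new entry of the same vertex. Define $\hat Y^n_k,\hat Z^n_k$ in the same way for a uniformly random word $\hat A$. We use the following known results. The first is the main proposition of \cite[Section 2.2]{BR1}, applied to the child sequence made of $(b_v)_{v\in V_+}$ and $\Lambda$ zeros. The second is \cite[Theorem 3.1 and Proposition 3.2]{BR2} together with \cite[Corollary 8]{AP}.

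\begin{thm}\label{thm:known}
\begin{enumerate}
\item If $\Delta=o(S)$, $\Lambda\to\infty$ and $b_i/\sigma\to\theta_i$ for all $i \ge 1$, then $(\hat Y_k^n/\ell,\hat Z^n_k/\ell)_{k\ge1}\convdist(Y_k,Z_k)_{k\ge1}$.
\item Under \eqref{eq:mass}, the empirical measures of $Y_1,Y_2,\ldots$ converge almost surely to a probability measure on $\cT^\theta$ with full support. The distances between the points $Y_k$ have the law of the distances between independent samples from this measure.
\end{enumerate}
\end{thm}

\section{The effect of simplicity}\label{sec:simple}

Put $\eps=(J/S)^{1/2}$, so that $\eps\to0$. We declare certain vertices, and their slots, to be \emph{small}, and the others to be \emph{big}.
\begin{itemize}
\item \emph{Case I: $\Lambda\ge\eps S$.} A vertex is small if $d_v\le J/\Delta$. Fewer than $\Delta$ vertices are big, so their total degree is at most $J$. Note that $J\le\eps\Lambda$.
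\item \emph{Case II: $\Lambda<\eps S$.} A vertex is small if $d_v=2$. There are at most $2\Lambda$ big slots.
\end{itemize}
In both cases at most $2\eps S$ slots are big.

Let $\cF_i$ be the $\sigma$-field generated by $A_1,\ldots,A_i$. A slot is \emph{unlisted} at time $i$ if it is not among these entries. Time $i\ge2$ is \emph{calm} if $A_{i-1}$ and $A_i$ are small. The next proposition is the key estimate of the paper.

\begin{prop}\label{prop:step}
Let $0\le i\le S/2$, and let $s$ be unlisted at time $i$. Then
\[
\p{A_{i+1}=s\mid\cF_i}\le\frac{1+C\eps}{S-i},\qquad\text{and if $i$ is calm then}\qquad\p{A_{i+1}=s\mid\cF_i}\ge\frac{1-C\eps}{S-i}.
\]
\end{prop}

The proof uses two kinds of move from a word $A$ to a word $A'$. Call an entry of a word \emph{sheltered} if it is small and is next to another small entry.
\begin{itemize}
\item[(a)] The word $A$ has four consecutive small entries $s_1s_2s_3s_4$, and the block $s_3s_4$ is moved to any gap. The two ends of the word count as gaps.
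\item[(b)] A single entry $s$ is moved. The predecessor of $s$ in $A$ and both neighbours of $s$ in $A'$ must exist and be sheltered in $A'$. Let $s^*$ be the earliest other slot of $v(s)$, if there is one. If the move changes whether $s^*$ is new, then the predecessor of $s^*$ in $A'$ must also be sheltered in $A'$.
\end{itemize}

\begin{lem}\label{lem:move}
For a move of either kind, $w(A')\ge(1-C\eps)w(A)$.
\end{lem}

The lemma is proved in Appendix~\ref{app:move}.

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Fix the prefix $(A_1,\ldots,A_i)$ and put $N=S-i\ge S/2$. All words below have this prefix, and probabilities are conditional on it. To \emph{pad} a word, we make four moves of type (a), which insert a block in turn
\begin{enumerate}
\item directly before $s^*$ (we skip this if $s^*$ does not exist or lies in the prefix);
\item directly after $s$;
\item directly before $s$;
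\item directly after the prefix.
\end{enumerate}
Each time we take $s_1,\ldots,s_4$ after the prefix, avoiding the slots of $v(s)$ and the blocks already inserted. There are at least $N-8\eps S-4\Delta-O(1)\ge(1-C\eps)N$ choices. Later moves leave the earlier blocks in their prescribed places. The inserted block can be located in the outcome of a move, so each move can be undone in at most $N$ ways. If $E$ is a set of words and $E^+$ is the set of their paddings, then double counting and Lemma~\ref{lem:move} give
\begin{equation}\label{eq:pad}
\p{E^+}\ge(1-C\eps)\p{E}.
\end{equation}

For the upper bound, take $E=\{A_{i+1}=s\}$. In each word of $E^+$ the slot $s$ has position $i+5$. Move $s$ to any gap after the prefix that has two small entries on each side and is neither inside nor next to an inserted block. There are at least $(1-C\eps)N$ such gaps, and each gives a move of type (b). The original word is recovered by returning $s$ to position $i+5$. Hence $(1-C\eps)N\,\p{E^+}\le1$, and \eqref{eq:pad} gives the bound.

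For the lower bound, let $E$ be the set of all words. In a word of $E^+$, move $s$ to position $i+1$. Since $i$ is calm, this is a move of type (b). Each outcome arises at most $N$ times, so $N\,\p{A_{i+1}=s}\ge(1-C\eps)\p{E^+}\ge1-C\eps$.
\end{proof}

We will often use the following cruder form.

\begin{cor}\label{cor:step}
Let $i\le S/3$, and let $X$ be an $\cF_i$-measurable set of unlisted slots. Conditionally on $\cF_i$:
\begin{enumerate}
\item $A_{i+1}\in X$ with probability at most $2|X|/S$, and $A_{i+1}$ is big with probability at most $4\eps$;
\item if $i$ is calm, then $A_{i+1}\in X$ with probability at least $|X|/(2S)$;
\item in any case, one of $A_{i+1},A_{i+2},A_{i+3}$ lies in $X$ with probability at least $|X|/(2S)$.
\end{enumerate}
\end{cor}

\begin{proof}
Only (3) needs an argument. With probability at least $1-8\eps$, time $i+2$ is calm. On that event, either $X$ has already been hit, or it is hit at the next step with probability at least $(1-C\eps)|X|/S$.
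\end{proof}

\section{Distances between random vertices}\label{sec:fdd}

\begin{prop}\label{prop:cuts}
We have $(Y_k^n/\ell,Z_k^n/\ell)_{k\ge1}\convdist(Y_k,Z_k)_{k\ge1}$.
\end{prop}

\begin{proof}
Fix $M>0$ and let $L=\lceil M\ell\rceil=o(S)$. We generate the start of $A$ by rejection sampling from independent uniform slots $\xi_1,\xi_2,\ldots$. Let $q$ denote the conditional law of the next entry of $A$, given the entries accepted so far. By Proposition~\ref{prop:step} there is $\eta=\eta_n\to0$ such that, for the first $L$ entries, $q(s)\le(1+\eta)/S$ for all $s$, and $q(s)\ge(1-\eta)/S$ for unlisted $s$ at calm times. Accept a proposal $s$ with probability $Sq(s)/(1+\eta)$. The accepted proposals are distributed as the first entries of $A$. Given the past, each proposal is rejected with probability at most $\eta$. At a calm time, a given unlisted slot is rejected with probability at most $2\eta$.

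A \emph{coincidence} is a pair $j<j'\le L$ such that $\xi_j$ and $\xi_{j'}$ are distinct slots of one vertex. Each pair is a coincidence with probability $\sigma^2/S^2=\ell^{-2}$. We claim that with probability $1-o(1)$, both proposals in every coincidence are accepted.

The expected number of coincidences with $j\le2$ or $j'\le j+2$ is $O(L/\ell^2)=o(1)$. Fix any other pair $j<j'$, and condition on $\xi_j=s$ and $\xi_{j'}=s'$, where $s\ne s'$. The two proposals preceding $\xi_j$ are small and accepted with probability at least $1-2\eta-4\eps$, and in that case $\xi_j$ is proposed at a calm time. The slot $s$ has been proposed before with probability at most $L/S$. So $\xi_j$ is rejected with probability at most $4\eta+4\eps+L/S=o(1)$. The same bound applies to $\xi_{j'}$. There are $O(\ell^2)$ pairs, so the claim follows.

Now generate $\hat A$ from the same proposals, accepting a slot the first time it is proposed. The claim holds for $\hat A$ too, since the rejection probability above is then at most $L/S$. In both procedures the expected number of rejections among the first $L$ proposals is $o(\ell)$.

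Suppose that all proposals in coincidences are accepted in both procedures. Then, among the first $L$ proposals, the repeats of $A$ and of $\hat A$ are the same proposals, and so are the corresponding new entries. Their positions in the two words differ by at most the total number of rejections. Since $M$ is arbitrary, Theorem~\ref{thm:known}(1) completes the proof.
\end{proof}

The tree $R_k$ is obtained from $(Y^n_j,Z^n_j)_{j\le k}$ by the discrete version of the gluing that defines $\cT^\theta$. Almost surely no $Z_i$ equals a $Y_j$. Proposition~\ref{prop:cuts} therefore implies that
\begin{equation}\label{eq:Rk}
\big(\ell^{-1}R_k,\ (R_j)_{j\le k},\ (v(p_j))_{j\le k}\big)\convdist\big([0,Y_k],\ ([0,Y_j])_{j\le k},\ (Y_j)_{j\le k}\big)
\end{equation}
as metric spaces with marked subsets and marked points.

We next replace pendant slots by uniform vertices. These can have very different degree statistics, so an argument is needed.

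\begin{prop}\label{prop:vertices}
For $k,r\ge0$, the distances in $\ell^{-1}T_n$ between $v(p_1),\ldots,v(p_k),U_1,\ldots,U_r$ converge jointly in distribution to the distances in $\cT^\theta$ between $Y_1,\ldots,Y_{k+r}$.
\end{prop}

\begin{proof}
A \emph{state} consists of a configuration, a list $(p_1,\ldots,p_{k+r})$ of distinct pendant slots, and a list $(U_1,\ldots,U_r)$ of vertices. By Proposition~\ref{prop:code} our state is uniform.

For $a\le r$ define a map $\Psi_a$ on states as follows. Let $s$ be the slot matched with the stem of $U_a$. Exchange the partners of $s$ and $p_{k+a}$, and replace $p_{k+a}$ by $s$ in the list. We make this exchange if $U_a$ is not the root and the outcome is a state, and otherwise we do nothing. The map $\Psi_a$ is an involution, so it preserves the uniform law.

Let $x$ be the vertex of the partner of $p_{k+a}$. The exchange creates the edges $U_av(p_{k+a})$ and $v(s)x$. It is made unless
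\[
\text{(i) } U_a\in R_{k+r},\qquad\text{(ii) } U_a\in N[v(p_j)]\text{ for some }j\le k+r,\qquad\text{or (iii) } v(s)\in N[x].
\]
Indeed, excluding (i) ensures that the stems still form a spanning tree. Excluding (ii) and (iii) ensures that the graph stays simple and that the listed slots stay distinct.

Event (i) has probability $o(1)$, because $|R_{k+r}|/\ell$ is tight and $\ell=o(n)$. Event (ii) has probability $O(\Delta/n)=o(1)$. For (iii), use \eqref{eq:nbhd}. Given the configuration and $p_{k+a}$, at most $2J$ choices of $U_a$ cause (iii). Given the configuration and $U_a$, at most $2J$ choices of $p_{k+a}$ cause it. Since $n+\Lambda>S$, its probability is at most $4J/S=o(1)$.

Apply $\Psi_1,\ldots,\Psi_r$ in turn to a uniform state. The outcome is uniform. With probability $1-o(1)$, all $r$ exchanges are made, and the $U_a$ are distinct and lie outside the original $R_{k+r}$. In that case the original $R_{k+r}$ is unchanged, and each $U_a$ has become a child of the original $v(p_{k+a})$. The result now follows from \eqref{eq:Rk}.
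\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part (1) is the case $k=0$ of Proposition~\ref{prop:vertices}. Now assume \eqref{eq:mass}. GP convergence is equivalent to convergence in distribution of the distances between independent samples \cite{GPW}, so it follows from part (1) and Theorem~\ref{thm:known}(2). For the GHP statement we need the next proposition, which is proved in Appendix~\ref{app:tight}.

\begin{prop}\label{prop:tight}
Under \eqref{eq:mass}, condition \eqref{eq:T} holds if and only if, for every $\eta>0$,
\begin{equation}\label{eq:net}
\lim_{k\to\infty}\limsup_{n\to\infty}\p{\max_{v \in [n]}\dist_{T_n}(v,R_k)>\eta\ell}=0.
\end{equation}
\end{prop}

Consider the statement \eqref{eq:net} with $R_k$ replaced by $\{U_1,\ldots,U_k\}$. We claim that the two versions are equivalent. By Theorem~\ref{thm:known}(2), every tail of the sequence $(Y_j)$ is dense in $\cT^\theta$. Fix $k$ and $\eta$. The following hold with probability arbitrarily close to $1$ for large $n$.
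\begin{itemize}
\item By \eqref{eq:Rk} and compactness of $[0,Y_k]$, the tree $R_k$ lies within distance $\eta\ell$ of $\{v(p_1),\ldots,v(p_{k'})\}$, if $k'$ is large.
\item By Proposition~\ref{prop:vertices}, the latter set lies within distance $\eta\ell$ of $\{U_1,\ldots,U_r\}$, if $r$ is large.
\item By the same proposition, $\{U_1,\ldots,U_k\}$ lies within distance $\eta\ell$ of $R_{k'}$, if $k'$ is large.
\end{itemize}
This proves the claim.

Let $\beta_n(\eta)$ be the least mass of a ball of radius $\eta$ in $\ell^{-1}T_n$. If $\beta_n(\eta)<1/(2k)$, then $U_1,\ldots,U_k$ miss some such ball with probability at least $1/2$. If $\beta_n(\eta)\ge\beta$, then a maximal family of disjoint such balls has at most $1/\beta$ members. In that case $U_1,\ldots,U_k$ form a $3\eta\ell$-net of $T_n$, except with probability at most $\beta^{-1}(1-\beta)^k$. Thus \eqref{eq:net} holds for all $\eta$ if and only if $(1/\beta_n(\eta))_n$ is tight for all $\eta$.

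The latter is the lower mass bound of Athreya, L\"ohr and Winter. Given GP convergence to a space whose measure has full support, it is equivalent to GHP convergence to a compact limit; see \cite[Theorem 6.1]{ALW}, and \cite[Theorem 6.5]{ANS} for random spaces. Together with Proposition~\ref{prop:tight}, this finishes the proof. \qed

\section{Special cases and counterexamples}\label{sec:rest}

\begin{proof}[Proof of Corollary~\ref{cor:crt}]
If $\Delta=o(\sigma)$ then $\sigma\to\infty$ and $\theta_0=1$, so sufficiency follows from Theorem~\ref{thm:main}.

Conversely, suppose $a_nT_n\convdist\cT$. The tree $T_n$ has at most $\Lambda+1\le\sigma^2+2$ leaves, and $\cT$ is not a finite union of segments, so $\sigma\to\infty$. Pass to a subsequence along which all the ratios $d_i/\sigma$ converge. By Theorem~\ref{thm:main}(1), $\ell^{-1}\dist_{T_n}(U_1,U_2)$ has a positive finite limit. So we may also assume that $a_n\ell\to a\in(0,\infty)$.

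If $\theta_1>0$, then with positive probability $Z_1=Z_2=Z_3=X_1$, and $Y_1,\ldots,Y_4$ span a star. This has probability zero in $\cT$. Hence $\theta_1=0$, and then $a=1$. As the subsequence was arbitrary, $\Delta=o(\sigma)$ and $a_n\ell\to1$. Now \eqref{eq:T} follows from Theorem~\ref{thm:main}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(1) The degrees are uniformly integrable. Hence $\Delta=o(n)$, and any $o(n)$ of the degrees have sum $o(n)$.

(2) We have $\kappa(x)=x$ for $x\le\sigma/\Delta$, and $\kappa$ is nondecreasing. So $I_n(y)\le1/y+(\Delta/\sigma)\log\Delta$. Also $\kappa(x)\ge x\sigma^{-2}\sum_i(d_i-2)_+$ for $x\le\sigma$, so the second hypothesis gives $I_n(y)=O(1/y)$.

(3) Here $S=\Theta(n)$ and $J=O(n^{1/\alpha}\Delta^{1-1/\alpha})=o(n)$. By dominated convergence $\sigma^2/n^{2/\alpha}\to\sum_ja_j^2$. This identifies $\theta$, and $\sum_i\theta_i=\infty$. For large $x\le\sigma$, the terms with $i\le cx^\alpha$ give $\kappa(x)\ge c\sum_{i\le cx^\alpha}i^{-1/\alpha}\ge cx^{\alpha-1}$, so \eqref{eq:T} holds.
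\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We use \cite[Theorem 1.1]{AS}. It states that if graphs $g_n$ on $[n]$ have minimum degree at least $\delta n$ and converge to a connected graphon $W$, then their uniform spanning trees, rescaled by $(\alpha_W/n)^{1/2}$, converge to $\cT$ in the GHP topology. Here $\alpha_W=\int(\int W(x,y)\,dy)^2dx/(\iint W)^2$. If $g_n$ has degree sequence $\dseq$, then $n/\ell^2\to\alpha_W$.

Let $d_n\ge\delta n$ and put $\eta=\delta^4/128$. Call a simple graph with degree sequence $\dseq$ \emph{good} if every cut with at least $\delta n/2$ vertices on each side has more than $\eta n^2$ edges. Fix such a cut, and let $N_j$ be the number of graphs with $j$ crossing edges.

For $j\le2\eta n^2$, each side contains at least $\delta^2n^2/4$ oriented edges. Choose $ab$ on one side and $a'b'$ on the other, and replace them by $aa'$ and $bb'$. At most $2jn^2$ choices create a multiple edge, so at least $\delta^4n^4/32$ do not. Each outcome arises at most $(j+2)^2\le\delta^4n^4/64$ times. Thus $N_{j+2}\ge2N_j$. A union bound over cuts shows that the proportion of graphs that are not good is at most $e^{-cn^2}$. Good graphs are connected, and no graph has more than $n^{n-2}$ spanning trees. So $G_n$ is good with probability $1-o(1)$.

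Any sequence of good graphs has a subsequence converging to a graphon $W$; see \cite{Lo}. If $W$ were disconnected, both parts would have measure at least $\delta$, and the graphs would have cuts of the above kind with $o(n^2)$ edges. So $W$ is connected. The theorem of \cite{AS} therefore applies uniformly over good graphs, which proves the first assertion.

For regular sequences $\ell^2=n(d-1)/(d-2)$. Along subsequences, either $d\ge\delta n$ for some $\delta>0$, or $d=o(n)$. In the second case $J=d^2=o(m)$ and $\Delta\log\Delta=o(\sigma)$, so Corollary~\ref{cor:crt} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Attach leaves to some vertices of a complete graph $K_k$, and let $\dseq$ be the resulting degree sequence. In any connected graph with these degrees, the $k$ non-leaves span $\binom k2$ edges. They therefore form a clique, and the number of leaves at each of them is determined. So $T_n$ is a uniform spanning tree of $K_k$ with the leaves attached.

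(1) Let $k=r^2$, and attach $r^4$ leaves to each of $r$ vertices. Then $n\sim m\sim S\sim r^5$, $\Delta\sim r^4$ and $\sigma\sim r^{9/2}$, so $\ell\sim r^{1/2}$. The degree distribution converges to the point mass at $1$. With high probability $U_1$ and $U_2$ are leaves attached to different vertices of $K_k$, so their distance has order $k^{1/2}=r$.

(2) Let $k=r^4$, and attach $r^5$ leaves to one vertex. Then $\Delta\sim r^5$ and $\sigma\sim r^6$. With high probability $\dist_{T_n}(U_1,U_2)=2$, whereas the distance between two random points of $\cT$ has a continuous law.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:move}}\label{app:move}

Call a slot \emph{affected} if its successor differs between $A$ and $A'$, or if its successor is new in one word and a repeat in the other. An unaffected slot carries the same edge in $t(A)$ and $t(A')$, or is pendant in both.

In move (a), the affected slots are among $s_2$, $s_4$, the predecessor of $s_3$ in $A'$, and the predecessors of at most four entries belonging to $v(s_3)$ or $v(s_4)$. The entries $s_2,s_3,s_4$ are sheltered in $A'$. In move (b), every affected slot other than $s$ is sheltered in $A'$, and so is the successor of $s$. In both cases at most seven slots are affected, and
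\begin{itemize}
\item[($*$)] each edge of $t(A')$ at an affected slot is incident to the vertex of an entry that is sheltered in $A'$.
\end{itemize}

Fix a bijection from the slots that are pendant only in $A$ to those that are pendant only in $A'$. Substituting along it turns a completion $\phi$ of $A$ into a completion $\phi'$ of $A'$, and the map $\phi\mapsto\phi'$ is injective.

\subsection{Case II}
We show that $\phi'$ is valid whenever $\phi$ is, so that $w(A')\ge w(A)$.

A small vertex has only one slot, so small entries are always new. Hence neither the predecessor of $s_3$ in (a), nor $s$ in (b), is pendant in $A'$. It follows that every affected slot that is pendant in $A'$ is sheltered. The root changes only if $s_3s_4$ is moved to the front, and then the new root is $v(s_3)$. Together with ($*$), this shows that each edge produced by $(A',\phi')$ is either an unchanged edge of $(A,\phi)$, or is incident to the vertex of a sheltered entry.

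Such a vertex has degree two and has a neighbour of degree two. In a connected multigraph with more than two vertices, it cannot be incident to a loop or a multiple edge. So $\phi'$ is valid.

\subsection{Case I}
The \emph{mate} of a port $i$ is the vertex at the other end of the edge containing $\phi(i)$. Given a port $i$, call a port $j$ \emph{blocked} if
\[
v(\phi(j))\in N[\mathrm{mate}(i)]\qquad\text{or}\qquad\mathrm{mate}(j)\in N[v(\phi(i))].
\]
By \eqref{eq:nbhd}, at most $4J\le4\eps\Lambda$ ports are blocked. They include $i$ and any port paired with $i$. Suppose that $j$ is not blocked and that its edge is not a loop. Exchanging the slots in ports $i$ and $j$ then replaces two edges by two edges that are not loops and are not parallel to any other edge.

We first bound the proportion of valid completions of $A$ in which Step 2 creates an edge between given vertices $x$ and $y$. Fix a slot $s$ of $x$, and consider the valid completions in which the port $i$ holding $s$ has mate $y$. Each gives at least $\Lambda-4J$ valid completions by exchanging $i$ with an unblocked port. Each outcome arises at most $d_y$ times, since $j$ is the port that now holds $s$, and $i$ is a port with mate $y$. Sum over $s$, and do the same with $x$ and $y$ interchanged. The proportion in question is at most $2d_xd_y/(\Lambda-4J)$. If $x$ or $y$ is small, then $d_xd_y\le J$ and this is at most $C\eps$.

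By ($*$), at least $(1-C\eps)w(A)$ valid completions $\phi$ therefore have no Step 2 edge parallel to an edge of $t(A')$. Fix such a $\phi$. Let $s'_1,\ldots,s'_h$, with $h\le7$, be the slots that are pendant only in $A'$. Call the edges of $(A',\phi')$ at these slots, and the root edge, \emph{dirty}. Deleting the dirty edges leaves a simple graph.

For $a=1,\ldots,h$ in turn, exchange the port holding $s'_a$ with an unblocked port whose edge is not dirty. Finally do the same for port $1$. After each exchange, declare the two new edges not dirty. The edges that are not dirty always form a simple graph, and at the end no dirty edges remain. So we reach a valid completion of $A'$.

Each exchange can be made in at least $\Lambda-4J-16\ge(1-C\eps)\Lambda$ ways. It can be undone in at most $\Lambda$ ways, because one of its two ports is known: it is the port now holding $s'_a$, or port $1$. Hence
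\[
\Lambda^{h+1}w(A')\ge(1-C\eps)\Lambda^{h+1}w(A).\eqno\qed
\]

\section{Proof of Proposition~\ref{prop:tight}}\label{app:tight}

We use the following form of Chernoff's bound. Let $X$ be a finite sum of adapted variables $X_i\in[0,b]$, and let $V$ be its compensator, that is, the sum of their conditional means given the past. For $a>0$,
\begin{equation}\label{eq:chernoff}
\p{X\le a/2,\ V\ge a}\le e^{-a/(8b)},\qquad\p{X\ge2a,\ V\le a}\le e^{-a/(8b)}.
\end{equation}
Both follow from Markov's inequality, since $\exp(\lambda X/b-(e^\lambda-1)V/b)$ has mean at most $1$ for $\lambda=\pm\log2$.

The function $\kappa$ is concave and nondecreasing, with $\kappa(x)\le x$ and $\kappa(\sigma)=(\Lambda-1)/\sigma\le\ell$. For fixed $x$ we have $\kappa(x)\to\theta_0^2x+\sum_{i\ge1}\theta_i\min(1,\theta_ix)$ as $n\to\infty$. By \eqref{eq:mass} this limit is unbounded in $x$. Hence, for each fixed $a$, the least solution of $\kappa(x)=a$ exists for large $n$ and is bounded in $n$.

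\subsection{The number of free slots}
A vertex is \emph{seen} at time $i$ if one of $A_1,\ldots,A_i$ belongs to it. A slot is \emph{free} if it is unlisted and its vertex is seen. The next entry is a repeat exactly when it is a free slot. Let $K(i)$ be the number of free slots, and let $H(i)=\sum_{v\text{ seen}}(b_v-1)$. Then $K(i)$ equals $H(i)$ minus the number of repeats up to time $i$. In particular $K$ does not decrease after the first entry of a line until that line ends.

\begin{lem}\label{lem:growth}
Let $1\le x\le\sigma/8$ and $t=\lfloor x\ell\rfloor$, and let $\tau$ be the first time at which $K\ge\kappa(x)\sigma/100$.
\begin{enumerate}
\item For $a\ge\kappa(x)$, we have $\p{H(t)>5a\sigma}\le e^{-a/4}$.
\item We have $\p{\tau>t}\le2e^{-c\kappa(x)}$. The expected number of repeats up to time $\min(\tau,t)$ is at most $x\kappa(x)/50$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Vertices with $xb_v\ge\sigma$ contribute at most $a\sigma$ to $H$. The other vertices give increments of size at most $\sigma$. By Corollary~\ref{cor:step}(1), their compensator is at most $(2t/S)\sum_{xb_v<\sigma}b_v(b_v-1)\le2a\sigma$. Now apply \eqref{eq:chernoff}.

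(2) Write $\kappa=\kappa(x)$. As long as $H\le\kappa\sigma/2$, the definition of $\kappa$ gives $\sum_{v\text{ unseen}}b_v(b_v-1)\ge\kappa\sigma^2/(2x)$. By Corollary~\ref{cor:step}(3), the next three steps then increase $H$ by at least $\kappa\sigma/(4x\ell)$ in conditional mean. They increase it by at most $3\sigma$. There are at least $x\ell/4$ disjoint triples of steps before time $t$, so \eqref{eq:chernoff} gives $\p{H(t)<\kappa\sigma/32}\le e^{-c\kappa}$.

Up to time $\tau$, each step is a repeat with conditional probability at most $\kappa\sigma/(50S)$. So the number of repeats up to time $\min(\tau,t)$ has compensator at most $x\kappa/50\le\kappa\sigma/400$. This number exceeds $\kappa\sigma/200$ with probability at most $e^{-c\kappa}$. Since $1/32-1/200>1/100$, the claim follows.
\end{proof}

\subsection{Sufficiency}
Assume \eqref{eq:T}. Fix a large $j_0$, and let $n$ be large enough that $I_n(j_0)\le1$. Let $j_1$ be the largest integer with $2^{j_1}\le\kappa(\sigma/8)$; it tends to infinity with $n$. For $j_0\le j\le j_1$, let $x_j\ge2^j$ be the least solution of $\kappa(x)=2^j$. Put $x_{j_1+1}=\sigma/8$, and set
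\[
N_j=4^jx_j,\qquad z_j=C\ell\,2^{-j}\log(8^{j+1}x_{j+1}),
\]
with $C$ large. Note that $\ell2^{-j}\ge1$ for $j \le j_1$. Since $\kappa\le2^{j+1}$ on $[x_j,x_{j+1}]$, and $\kappa\le2^{j_0}$ on $[j_0,x_{j_0}]$,
\[
\sum_{j=j_0}^{j_1}2^{-j}\log x_{j+1}\le2^{1-j_0}\log x_{j_0}+\sum_{j=j_0}^{j_1}2^{1-j}\log\frac{x_{j+1}}{x_j}\le2^{1-j_0}\log j_0+4I_n(j_0).
\]
Consequently
\begin{equation}\label{eq:sumz}
\sum_{j=j_0}^{j_1}z_j\le C\ell\big(I_n(j_0)+j_02^{-j_0}\big)=o(S).
\end{equation}

For $j\le j_1$, let $k_j$ be the index of the first line that ends with at least $2^j\sigma/100$ free slots, with $k_j=\Lambda$ if there is none. Let $E_j$ be the event that $k_j\le N_j$ and line $k_j$ ends by time $S/6$. We claim that $\p{E_j}\ge1-C2^{-j}$.

Apply Lemma~\ref{lem:growth}(2) with $x=x_j$, together with Markov's inequality. With probability at least $1-C2^{-j}$, we have $\tau\le S/8$, and time $\tau$ lies in one of the first $N_j$ lines. By Corollary~\ref{cor:step}(3), that line ends within $S/24$ further steps, except with probability $e^{-c2^j\sigma}$. This proves the claim. Put $k_{j_1+1}=\Lambda$. Since $\Lambda-1=\sigma\kappa(\sigma)\le8\sigma\kappa(\sigma/8)$, we also have $k_{j_1+1}\le N_{j_1+1}$.

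Condition on the first $k_j$ lines, and suppose that $E_j$ occurs. After the first entry of the next line, at least $2^j\sigma/200$ slots are free. By Corollary~\ref{cor:step}(3), each further triple of steps ends the line with conditional probability at least $2^j/(400\ell)$. So the line has more than $z_j$ entries with probability at most $(8^{j+1}x_{j+1})^{-1}$.

This bounds the probability that $v(p_{k_j+1})$ is at distance more than $z_j$ from $R_{k_j}$. By Proposition~\ref{prop:code} the remaining pendant slots are exchangeable, so the same bound holds for each $v(p_r)$ with $r>k_j$. Taking a union bound over $r\le N_{j+1}$, we find that $R_{k_{j+1}}$ lies within distance $z_j$ of $R_{k_j}$, except with probability $C2^{-j}$.

Every vertex is within distance $1$ of $R_\Lambda$. So with probability at least $1-C2^{-j_0}$, every vertex is within distance $1+\sum_jz_j$ of $R_{k_{j_0}}$, and $k_{j_0}\le N_{j_0}$. For fixed $j_0$, the number $N_{j_0}$ is bounded in $n$. Letting $j_0\to\infty$ in \eqref{eq:sumz} proves \eqref{eq:net}.

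\subsection{Necessity}
Suppose that \eqref{eq:T} fails. Then there is $\eta>0$ with $\limsup_nI_n(y)>\eta$ for every $y$. Fix $k$. We build a long path outside $R_k$ by joining long lines that appear in successive windows of time.

\smallskip\noindent\emph{The range of scales.}
Let $B\ge4$ be an absolute constant to be chosen, and put $a=1/(1000B)$. Let $x_*$ be the largest $x\le\sigma$ with $\kappa(x)\le a\ell$. We claim that for fixed $y$,
\begin{equation}\label{eq:range}
I_n(y)\le6\int_y^{x_*}\frac{dx}{x\kappa(x)}+o(1).
\end{equation}
We may assume $x_*<\sigma$. The integral over $[x_*,\sigma]$ is at most $(\log S)/(a\ell)$, which is $o(1)$ if $\ell\ge S^{1/4}$. Suppose instead that $\ell<S^{1/4}$. The vertices of degree more than $J/\Delta$ have total degree at most $J$, and $J/\Delta\le J^{1/2}\le S^{1/2}$. Hence $aS=\sigma\kappa(x_*)\le J+S^{1/2}\ell x_*$, and so $x_*\ge aS^{1/4}/2$. The integral over $[y,x_*]$ is then at least $(\log S)/(5a\ell)$, which proves \eqref{eq:range}.

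\smallskip\noindent\emph{The windows.}
Fix a large $j_0$, and let $j_1$ be the largest integer with $B^{j_1}\le\kappa(x_*)$. It tends to infinity with $n$. For $j_0\le j\le j_1$, let $x_j\ge B^j$ be the least solution of $\kappa(x)=B^j$, and put $\kappa_j=B^{j+1}\le\ell/1000$. Write $\kappa'$ for the right derivative of $\kappa$. For $j<j_1$, choose $u_j\in[x_j,x_{j+1}/2]$ with
\begin{equation}\label{eq:uj}
u_j\kappa'(u_j)\ge\frac{\kappa_j}{32}\Big(\frac{x_j}{u_j}\Big)^{1/8}.
\end{equation}
Such a point exists. Otherwise integration would give $\kappa(x_{j+1}/2)-\kappa(x_j)<\kappa_j/4$, whereas concavity gives $\kappa(x_{j+1}/2)\ge\kappa_j/2$. Put $u_{j_1}=x_*$. Then $\kappa(u_j)\le\kappa_j$ and $u_j\ge x_j\ge2u_{j-1}$.

Let $t_j=\lfloor u_j\ell/100\rfloor$. \emph{Window $j$} is the time interval $(t_j,2t_j]$. The windows are disjoint and increasing, and they end by time $S/50$. Put $f_{j_0}=1$, and for $j>j_0$ set
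\[
\lambda_j=\max\Big(1,\frac1{800}\log\frac{u_j}{u_{j-1}}\Big),\qquad z_j=\Big\lceil\frac{3\lambda_j\ell}{\kappa_j}\Big\rceil,\qquad f_j=c_1f_{j-1}\Big(\frac{u_{j-1}}{u_j}\Big)^{1/4}.
\]
Here $c_1\in(0,1]$ is a constant, chosen below, that does not depend on $B$. We take $B$ so large that $c_1B^{3/4}\ge2$. Then
\begin{equation}\label{eq:fj}
f_j\sigma\ge f_ju_j\ge c_1^{\,j}u_j^{3/4}\ge2^j,\qquad e^{-85\lambda_j}\ge e^{-85}\Big(\frac{u_{j-1}}{u_j}\Big)^{1/8}.
\end{equation}

\smallskip\noindent\emph{The induction.}
We construct sets $F_j$ of $\lceil f_j\sigma\rceil$ slots, for $j_0\le j<j_1$. Each slot of $F_j$ is selected at a time at most $2t_j$ at which it is free, and the selection depends only on the past. For $j>j_0$, the slots of $F_j$ lie at least $z_j$ steps along lines that start in window $j$ with a slot of $F_{j-1}$.

Take $j_0$ large. By Proposition~\ref{prop:cuts} and Lemma~\ref{lem:growth}(2) with $x=u_{j_0}/100$, the following holds with probability at least $3/4$: by time $t_{j_0}$ the first $k$ lines are complete, and at some time there have been $\lceil\sigma\rceil$ free slots. Let $F_{j_0}$ consist of $\lceil\sigma\rceil$ slots that are free at the first such time.

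Now let $j_0<j\le j_1$, and suppose that $F_{j-1}$ has been constructed. Put $W=\{v\in V_+:u_jb_v<\sigma\}$, so that $\sum_{v\in W}b_v(b_v-1)=\sigma^2\kappa'(u_j)$. Consider the following mishaps, up to time $2t_j$.
\begin{itemize}
\item[(M1)] $H$ exceeds $5\kappa_j\sigma$.
\item[(M2)] More than half of the slots of $F_{j-1}$ are listed.
\item[(M3)] (Only for $j<j_1$.) The seen vertices account for more than half of $\sum_{v\in W}b_v(b_v-1)$.
\end{itemize}
Each has probability at most $e^{-c2^j}$. For (M1) this is Lemma~\ref{lem:growth}(1). For (M2), the number of selected slots that are later listed has compensator at most $4t_j|F_{j-1}|/S\le|F_{j-1}|/25$, and we use \eqref{eq:chernoff} and \eqref{eq:fj}. For (M3), the increments are at most $(\sigma/u_j)^2$, and the compensator is at most $(4t_j/S)(\sigma/u_j)\sigma^2\kappa'(u_j)\le\sigma^2\kappa'(u_j)/25$. By \eqref{eq:chernoff} the probability is at most $\exp(-cu_j^2\kappa'(u_j))$, and we use \eqref{eq:uj}.

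Write $z=z_j$. Since $t_j/z\ge cu_j\kappa_j/\lambda_j$ is large, window $j$ contains at least $t_j/(6z)$ disjoint blocks of $3z$ consecutive steps. Call a block \emph{successful} if (M1) or (M2) has occurred by its end, or if all of the following hold:
\begin{itemize}
\item a slot of $F_{j-1}$ is listed during its first $z$ steps, for the first time at step $\tau$, say;
\item the entries $A_{\tau+1},\ldots,A_{\tau+2z}$ are all new;
\item at most $z/4$ of the entries $A_{\tau+z-1},\ldots,A_{\tau+2z-1}$ are big.
\end{itemize}

We bound the conditional probability of success, given the past. If (M2) has not occurred, each triple of steps hits $F_{j-1}$ with probability at least $f_{j-1}/(4\ell)$, until the first hit. So the first requirement holds with probability at least $cf_{j-1}/\kappa_j$. Until (M1) occurs, each step is a repeat with probability at most $10\kappa_j/\ell\le1/100$. So, given the first requirement, either (M1) or the second requirement holds with probability at least
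\[
e^{-21z\kappa_j/\ell}\ge\max(e^{-84\lambda_j},e^{-z/40}).
\]
The third requirement fails with probability at most $2^{z+1}(4\eps)^{z/4}\le\frac12e^{-z/40}$. Hence each block is successful with conditional probability at least
\[
\rho=cf_{j-1}e^{-84\lambda_j}/\kappa_j.
\]
By \eqref{eq:fj} we have $\rho t_j/z\ge cf_{j-1}e^{-85\lambda_j}u_j\ge c2^j$. So by \eqref{eq:chernoff}, at least $\rho t_j/(12z)$ blocks are successful, except with probability $e^{-c2^j}$. For $j=j_1$ we only need one successful block, and we stop here.

For $j<j_1$, call a time in window $j$ \emph{deep} if it is calm, and the current line started in this window with a slot of $F_{j-1}$ and has at least $z$ new entries so far. In the absence of mishaps, each successful block contains at least $z/2$ deep times before its last step. There are thus at least $\rho t_j/24$ deep times before time $2t_j$.

Whenever the entry following a deep time reveals a new vertex $v\in W$, we select its $b_v-1\le\sigma/u_j$ free slots, stopping when $F_j$ is full. Until (M3) occurs, Corollary~\ref{cor:step}(2) shows that each deep time offers at least $\sigma^2\kappa'(u_j)/(4S)$ slots in conditional mean. By \eqref{eq:uj}, \eqref{eq:fj} and $x_j\ge u_{j-1}$, the compensator is at least
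\[
c\rho\,u_j\kappa'(u_j)\,\sigma\ge c'f_{j-1}\Big(\frac{u_{j-1}}{u_j}\Big)^{1/4}\sigma,
\]
where $c'$ is an absolute constant. Choose $c_1=\min(1,c'/2)$, so that the compensator is at least $2f_j\sigma$. By \eqref{eq:chernoff} and \eqref{eq:fj}, the set $F_j$ is filled except with probability $e^{-cf_ju_j}\le e^{-c2^j}$.

\smallskip\noindent\emph{Conclusion.}
For large $j_0$, the failure probabilities over $j>j_0$ sum to less than $1/4$. So with probability at least $1/2$, some vertex has distance at least $\sum_{j>j_0}z_j$ from $R_k$. Since $\kappa\ge B^{j-1}$ on $[u_{j-1},u_j]$,
\[
\sum_{j=j_0+1}^{j_1}z_j\ge\frac{3\ell}{800}\sum_{j=j_0+1}^{j_1}B^{-j-1}\log\frac{u_j}{u_{j-1}}\ge\frac{3\ell}{800B^2}\int_{u_{j_0}}^{x_*}\frac{dx}{x\kappa(x)}.
\]
The number $u_{j_0}\le x_{j_0+1}$ is bounded in $n$. By \eqref{eq:range}, the last integral therefore exceeds $\eta/7$ for infinitely many $n$. This lower bound does not depend on $k$, so \eqref{eq:net} fails. \qed

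\end{document}
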